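\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\D}{\mathcal D}
\newcommand{\B}{\mathcal B}
\newcommand{\one}{\mathbf 1}
\newcommand{\La}{\Lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\step}[1]{\medskip\noindent\textbf{Step #1.}}

\title[A single zealot suffices]{A single zealot suffices: the time to consensus in the naming game with stubborn agents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In the naming game, $N$ agents who initially know no word invent words and exchange them in pairwise encounters. We make $Z$ of them stubborn, all committed to the same word, and determine the time to consensus. For $1\le Z\le N^{1-\eps}$, with overwhelming probability the whole population adopts this word after $\min\{N^{7/4}Z^{-1/2},N^2/Z\}$ encounters, up to powers of $\log N$.

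In particular one stubborn agent is enough, and it prevails after $N^{7/4+o(1)}$ encounters. By contrast, about a tenth of the population is reported to be necessary to displace a word that is already established.
\end{abstract}

\maketitle

\section{Introduction}

Models of opinion formation based on random binary encounters are now a common subject of statistical physics and kinetic theory \cite{CFL,PT}. Many of them include \emph{stubborn agents}, or zealots, who influence the others but never change their minds. Two questions are asked about such agents: whether they decide the final opinion, and how the time to consensus depends on their number. Mobilia \cite{Mo} posed the first one in its extreme form, for a single zealot in the voter model.

P\'erez-Llanos, Pinasco, Saintier and Silva \cite{PPSS} addressed both questions for a kinetic model with linear compromise. In its transport limit the other agents converge to a weighted mean of the stubborn opinions, with an explicit rate proportional to the fraction of stubborn agents. Their motivation was an effect seen in simulations of discrete models: more stubborn agents bring consensus sooner. Several of those models are versions of the \emph{naming game} \cite{BFLCS}. There popular opinions reinforce themselves, and a minority may fail to impose its own in any reasonable time.

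In the naming game each agent keeps a list of words. An unknown word is added to the list of the agent who hears it, while a known word makes both participants discard all their other words. Without stubborn agents, simulations and heuristics suggest consensus after about $N^{3/2}$ encounters \cite{BFLCS,BLS}. Foxall \cite{Fo} proved the lower bound $N^{3/2-o(1)}$, and an upper bound $O(N\log N)$ once only two words remain. With stubborn agents, Xie et al.\ \cite{Xie} found, by mean-field analysis and simulation, that displacing an established word takes an exponentially long time unless about $10\%$ of the population is stubborn. Waagen et al.\ \cite{WVC} and Pickering, Szymanski and Lim \cite{PSL} studied versions with many words, by approximate calculations and simulations, and the critical fraction was found to decrease with the diversity of words. We know of no rigorous result for the game with stubborn agents and an unbounded number of words.

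\medskip

Here we answer both questions for the original game, started from empty lists. Any number $Z\ge1$ of stubborn agents imposes its word before a competitor becomes popular. Up to logarithmic factors, this takes $N^{7/4}/\sqrt Z$ encounters if $Z\le\sqrt N$, and $N^2/Z$ if $\sqrt N\le Z\le N^{1-\eps}$. The second law is the analogue of the rate in \cite{PPSS}. The first has no counterpart there, because it comes from the interplay between stubbornness and reinforcement.

The difficulty is one of accuracy. A word stays in a list for about $N^{3/2}$ encounters, which we call a generation. For $Z=1$ the outcome is decided by a relative advantage of order $N^{-1/4}$ per generation. The rate at which an agent loses its words depends on which words they are, and its relative fluctuations have the same order. We therefore do not pass to a kinetic equation. Instead we compare trajectories that differ in the word uttered in one encounter.

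Some of the tools have classical origins. The comparisons are in the spirit of Lindeberg's replacement method and of switchings in random graphs \cite{Wo}. The weights of Section \ref{s:weights} are an absolute probability sequence for a product of stochastic matrices \cite{To}. The tail bound in Proposition \ref{p:growth} follows the idea of Stein's method for concentration \cite{Ch}. Proposition \ref{p:initial} is a variant of an estimate in \cite{Fo}.

\subsection{Notations and definitions}
Throughout, $\eps>0$ is fixed, $N$ is large, and
$$\La=\log N,\quad b=\La^{5/4},\quad \nu=\lceil 8Nb\rceil,\quad p_1=\La^{-3/4},\quad B=\lceil\exp(\La^{7/8})\rceil .$$
The letters $c,C$ denote positive absolute constants. We write $X\lesssim Y$ for $X\le CY$, and $X\prec Y$ for $X\le\La^CY$. A quantity is \emph{negligible} if it is $O(N^{-K})$ for every $K$. A statement holds \emph{with overwhelming probability} (w.o.p.) if it fails with negligible probability. All such bounds are uniform, so $N^{O(1)}$ of them can be intersected. Times are integers in $[0,N^2]$, a \emph{window} is a set $J=(t',t]$ of consecutive steps, and harmless integer parts are omitted.

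\subsection{Organization of the paper}
Section 2 describes the model and states the theorem. Section 3 bounds the frequencies of all words from above. Section 4 shows that the word of the stubborn agents grows, and Section 5 that it takes over. Two preliminary estimates are proved in the appendices.

\section{Description of the model}

\subsection{Microscopic interaction rules}
Each of $N$ agents has an \emph{inventory} of words. The inventory of the $Z$ stubborn agents is always $\{0\}$. The other $n=N-Z$ agents are \emph{flexible} and start with empty inventories.

At step $t=1,2,\dots$ an ordered pair of distinct agents, the speaker $i_t$ and the hearer $j_t$, is chosen uniformly. A speaker with an empty inventory first invents a new word and stores it. The speaker then utters a word $v_t$ chosen uniformly from its inventory.
\begin{itemize}
\item If the hearer knows $v_t$, the step is a \emph{success} and both inventories become $\{v_t\}$. We say that the flexible participants are \emph{reset}.
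\item Otherwise the step is a \emph{failure}, and the hearer, if flexible, stores $v_t$.
\end{itemize}
Words other than $0$ are \emph{rival} words, and a rival success is a success with such a word. At most $N$ words ever exist. The \emph{time to consensus} $T$ is the first time at which all inventories equal $\{0\}$.

Let $\F_t$ be the natural filtration and $a_i(t)$ the size of the inventory of $i$ after step $t$. Put $x_i^w=1/a_i$ if $i$ holds $w$, and $x_i^w=0$ otherwise. Let $k_w$ be the number of holders of $w$, and set
$$y_w=\sum_ix_i^w,\qquad s_w=\frac{y_w}N,\qquad p=\frac{k_0}N,\qquad Z_w=Z\one_{w=0}.$$
We call $s_w$ the \emph{frequency} of $w$. For a word that has already been invented, or for $w=0$,
\begin{equation}\label{prob}
\mathbb P(j_t=j,\ v_t=w\mid\F_{t-1})\le \frac{s_w(t-1)}{N-1},
\end{equation}
with equality if $j$ does not hold $w$.

An entry of a flexible inventory is called a \emph{copy}. A failure creates a copy in a flexible hearer, and a success creates one in each flexible participant. A copy dies at the next reset of its owner. If $j$ receives a copy at step $t$, then
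\begin{equation}\label{compromise}
x_j^w(t)=x_j^w(t-1)+\frac1{a_j(t)}\big(\one_{v_t=w}-x_j^w(t-1)\big).
\end{equation}
This is a compromise rule of the type studied in \cite{PPSS}, but the susceptibility $1/a_j$ depends on the history of the opinions.

The \emph{skeleton} of a trajectory records the hearers, which steps are successes or inventions, and the speakers of those steps. It determines all sizes $a_i(t)$.

\subsection{The time to consensus}
Let $\vt_1$ be the first time at which $p>p_1$.

\begin{thm}\label{main}
There is an absolute constant $C$ with the following property. Let $\eps>0$, $1\le Z\le N^{1-\eps}$ and
$$T_*=\min\Big\{\frac{N^{7/4}}{\sqrt Z},\ \frac{N^2}{Z}\Big\}.$$
Then, with overwhelming probability,
$$\frac{T_*}{(\log N)^{C}}\le T\le T_*(\log N)^C .$$
Moreover, w.o.p.\ every rival word has frequency at most $(\log N)^C/N$ up to time $\vt_1$, and $T-\vt_1\le N^{1+o(1)}$.
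\end{thm}

\begin{rem}
The following heuristic, which is not used in the proof, explains the exponent $7/4$. Inventories saturate at a size of order $\sqrt N$, and rare words then reproduce almost neutrally. In one generation the stubborn agents add about $Z$ to $y_0$. A fraction $y_0/\sqrt N$ of the utterances of $0$ are successes. Each leaves two agents who know only $0$, and who repeat it about $\log N$ times. Thus $y_0'\approx Z+y_0^2\log N/\sqrt N$, and the solution blows up after about $N^{1/4}/\sqrt Z$ generations.
\end{rem}

\begin{rem}
We do not determine the powers of $\log N$, nor the order of $T$ without stubborn agents. However, the proof of Proposition \ref{p:upper}(a) also applies when $Z=0$, and then excludes consensus before time $N^{9/5}$. So the first stubborn agent already lowers the exponent.
\end{rem}

\subsection{Elementary estimates}
Let $X_t\in[0,1]$ be adapted, with conditional means $\mu_t$. For real $\theta$, the process $\exp(\theta\sum X_t-(e^\theta-1)\sum\mu_t)$ is a supermartingale. Taking $\theta=\pm2^{-k}$, we find that w.o.p., for all windows $J$ and all $\eta\in(0,1]$,
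\begin{equation}\label{conc}
\Big|\sum_JX_t-\sum_J\mu_t\Big|\le\eta\sum_J\mu_t+\frac b\eta .
\end{equation}
We use this repeatedly to pass between counts and conditional probabilities, with $\eta=1/2$ unless stated otherwise. In particular, w.o.p., in any $r$ steps each agent is the hearer a number of times in
\begin{equation}\label{hear}
\Big[\frac r{2N}-2b,\ \frac{2r}N+2b\Big],\qquad\text{hence in }\Big[\frac r{4N},\frac{3r}N\Big]\text{ if }r\ge\nu .
\end{equation}
So an agent that has not been reset for $k\nu$ steps has size at least $kb$. Since $\sum_{k\le N^2}1/(kb)\le1$, a sequence $X_t\ge0$ with sum at most $X$ over every window of $\nu$ steps satisfies
\begin{equation}\label{dilute}
\sum_t\frac{X_t}{\max\{1,b\lfloor|t-t_0|/\nu\rfloor\}}\le2X ,
\end{equation}
where $t$ runs over either side of $t_0$.

Let $S_J$ be the number of successes in $J$, and put
$$q(t)=\frac1N\sum_{j\text{ flexible}}\frac1{a_j(t)+1},\qquad Q_J=\frac1N\sum_{t\in J}q(t-1).$$

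\begin{lem}\label{l:elem}
The following hold w.o.p., for all words $w$ and windows $J=(t',t]$.
\begin{itemize}
\item[(a)] $Q_J\lesssim(1+S_J/N)\log(b+|J|/N)$.
\item[(b)] $\max_{[t',t]}y_w\lesssim(y_w(t')+b)\exp\big(CQ_J+CN^{-2}\sum_{u\in J}k_w(u-1)\big)$.
\item[(c)] Let $\mathcal Y(u)$ be a given adapted set of agents. Suppose that $y_w\le\bar y$ and $|\mathcal Y|+k_w\le\beta N$ before time $t$. Then the copies of $w$ created at successes, or at steps $u$ with $j_u\in\mathcal Y(u-1)$, contribute $O(\beta b\bar y+b)$ to $y_w(t)$.
\item[(d)] If $p\le2p_1$ on $[t',t)$ and $J$ contains at most $N\La^{-3/2}$ rival successes, then $\sum_{u\in J}s_0(u-1)\lesssim p_1N$ and $S_J\lesssim N\La^{-3/2}$.
\end{itemize}
\end{lem}

\begin{proof}
(a) $NQ_J$ is the sum of the conditional means of $\one_{j_u\text{ flexible}}/(a_{j_u}(u-1)+1)$. For a given hearer the denominators increase strictly between resets. The resets cut the histories of the agents into at most $N+2S_J$ pieces, whose lengths are bounded by \eqref{hear}.

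(b) The quantity $y_w$ increases only when $w$ is uttered. It increases by $1/(a_j+1)$ at a failure, and by at most $2$ at a success or at the invention of $w$. Apart from the invention, the mean increase is at most $y_w\cdot(q+2k_w/N)/(N-1)$. On a window over which the second factor sums to at most $1/4$, \eqref{conc} shows that $\max y_w$ is at most twice the initial value plus $Cb$. Split $J$ into such windows.

(c) By \eqref{prob}, $O(\beta b\bar y+b)$ such copies are created in any $\nu$ steps. Apply \eqref{dilute}.

(d) Each failure with $0$ creates a holder of $0$, and holders are lost only at rival successes. So $J$ contains $O(p_1N)$ such failures. Their conditional probability is at least $s_0/2$, which gives the first bound. A success with $0$ has conditional probability at most $3p_1s_0$, which gives the second.
\end{proof}

The next result, proved in Appendix A, covers the period before the inventories saturate.

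\begin{prop}\label{p:initial}
There are absolute constants $A_0,A_1>0$ such that the following hold w.o.p.
\begin{itemize}
\item[(a)] Up to time $t_*=N\min\{\sqrt N,N/Z\}\La^{-A_0-5}$, we have $p\le\La^{-4}$ and $y_w\le\La^{A_0}(1+Z_w)$ for all $w$.
\item[(b)] If $Z\ge\sqrt N\La^{A_1}$, then $\vt_1\le N^2/Z$, and $y_v\prec1$ up to time $\vt_1$ for all rival $v$.
\end{itemize}
\end{prop}

\section{Upper bounds for the frequencies}

\subsection{The dilute phase}
In this section $Z\le\sqrt N\La^{A_1}$. Put $A=A_0+A_1+6$ and
$$m=\frac{\La^A}N,\quad L=\La\sqrt N,\quad \ell=\Big\lfloor\frac1{\La^2mL}\Big\rfloor,\quad L'=\frac{\La^2NL}{\ell^2},\quad t_1=4N\ell .$$
The numbers $\ell\le L\le L'$ equal $\sqrt N$ up to powers of $\La$, and $t_1\le t_*$. Let $\vt$ be the first time at which $p>2p_1$, or $s_v>m$ for some rival $v$. By Proposition \ref{p:initial}, $\vt>t_1$ w.o.p.

A flexible agent is \emph{young} if its size is less than $\ell$, and \emph{mature} otherwise. The skeleton is \emph{regular up to $h$} if on $[t_1,h]$:
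\begin{itemize}
\item[(R1)] the bounds \eqref{hear} hold;
\item[(R2)] any $N\ell$ or fewer consecutive steps contain at most $N\La^{-11/8}$ successes, and at any time at most $N\La^{-11/8}$ agents are young;
\item[(R3)] all sizes lie in $[1,L']$, and they are at most $13\ell$ at time $t_1$.
\end{itemize}

\begin{prop}\label{p:regular}
W.o.p.\ the following hold. At all times $k_w\le Ly_w+\sqrt N$ for all $w$. Each step $t\le\vt$ is a rival success with conditional probability at most $3mL$. The conclusions of Lemma \ref{l:elem}(d) hold for every window of at most $4N\ell$ steps ending by $\vt$. The skeleton is regular up to $\vt$.
\end{prop}

The proof is in Appendix B.

\subsection{Changing the word of a family}\label{s:family}
Keep each inventory as a list in order of arrival. Step $t$ is then driven by $(i_t,j_t)$ and by a uniform variable that selects a position in the list of the speaker. A copy created at a failure is a \emph{child} of the copy that was uttered.

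Fix a horizon $h$ and a step $t\le h$ that is a failure with flexible hearer. Its \emph{family} $\D_t$ consists of the copy created at $t$ and its descendants up to time $h$. They all carry the word $v_t$. The family is \emph{quiet} if there is no success with $v_t$ in $(t,h]$ in which the speaker or the hearer holds a member of $\D_t$.

For each member, take the inventory of its owner at the last time $\le h$ at which the member is alive. Let $\B_t$ be the union of these inventories together with $\{0\}$. If sizes are at most $L'$, then $\B_t$ contains at most $|\D_t|L'$ rival words.

\begin{lem}\label{l:relabel}
Suppose that $\D_t$ is quiet. Give each member a new label outside $\B_t$. Replace each utterance of a member by an utterance of a label other than $0$, equal to the new label of the copy it creates if the hearer is flexible. Then the skeleton up to $h$ is unchanged, and the copies outside $\D_t$ keep their words.
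\end{lem}

\begin{proof}
We use induction on the steps. Suppose first that a member is uttered. The original step is a failure. If the hearer is stubborn, so is the new step. If the hearer is flexible, it holds no other member and all its words are in $\B_t$, so the new step is again a failure.

Suppose next that some other entry is uttered, with word $z$. If the hearer holds no member, nothing changes. If it holds one, then $z\ne v_t$ by quietness. Also $z\in\B_t$, because the hearer either holds $z$ or stores it while the member is alive. So $z$ differs from both the old and the new label of that member, and the outcome is the same.
\end{proof}

\begin{lem}\label{l:depth}
W.o.p., for every window $J$, each copy belongs to $O(b+Q_J)$ families $\D_t$ with $t\in J$.
\end{lem}

\begin{proof}
For a copy $e$ created at a failure in $J$, let $c(e)$ be the reciprocal of the size of its owner just after creation. Let $d(e)$ be the number of its ancestors created at failures in $J$. Put $Y=\sum2^{d(e)}c(e)$, summed over the copies created so far.

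At each step $e$ is uttered with probability at most $c(e)/N$. Given this, the value of $c$ for its child has mean at most $Nq/(N-1)$. Hence the mean increment of $Y$ is at most $1+3qY/N$, and $\E[Ye^{-3Q_J}]\le|J|$ at the end of $J$. By Markov's inequality, w.o.p.\ $2^{d(e)}/N\le Y\le e^{b+3Q_J}$.
\end{proof}

By Lemma \ref{l:elem}(a), the bound in Lemma \ref{l:depth} is $\prec1$ if $|J|\prec N^{3/2}$ and the skeleton is regular on $J$.

\subsection{A weighted mean}\label{s:weights}
For a vector $z$ indexed by the flexible agents, let $\bar z$ be its mean. For $t>t_1$, let $\mathsf A_t$ be the stochastic matrix that replaces $z_j$ by $z_j+(\bar z-z_j)/a_j(t)$ for each $j$ receiving a copy at step $t$, and leaves the other entries unchanged.

Given $h$, let $\pi^h(h)$ be the uniform distribution on the agents that are mature at time $h$. Define
$$\pi^h(t-1)=\pi^h(t)\mathsf A_t,\qquad \omega_j(t)=\frac{\pi^h_j(t)}{a_j(t)},\qquad g_t^h=\sum_{j\text{ receives a copy at }t}\omega_j(t).$$
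These weights depend only on the skeleton up to $h$. Fix a word $w$, let $x=(x_j^w)_{j\text{ flexible}}$, and put $M_t^h=\pi^h(t)\cdot x(t)$. If no inventory is empty, \eqref{compromise} gives
\begin{equation}\label{incr}
M_t^h=M_{t-1}^h+g_t^h\big(\one_{v_t=w}-\bar x(t-1)\big).
\end{equation}

\begin{lem}\label{l:weights}
Put $\bar g=\La^3/(N\ell)$ and $\Delta=N\ell\lceil400\La L'/\ell\rceil\prec N^{3/2}$. If the skeleton is regular up to $h$, then $\omega_j(t)\le\bar g/2$ and $g_t^h\le\bar g$. Moreover $|M_t^h-M_t^{h'}|\le N^{-10}$ whenever $t+\Delta\le h'\le h$.
\end{lem}

\begin{proof}
Let $\chi_j(t,u)$ indicate that $j$ is not reset in $(t,u]$. The recursion for $\pi^h$ gives
\begin{equation}\label{omega}
\omega_j(t)=\chi_j(t,h)\omega_j(h)+\frac1n\sum_{t\le u<h}g^h_{u+1}\frac{\chi_j(t,u)}{a_j(u)},\qquad\omega_j(h)\le\frac2{N\ell}.
\end{equation}
At least $9/10$ of the flexible agents are mature at $t$ and are not reset in the next $N\ell$ steps. Call them \emph{steady}. Their sizes at most quadruple during these steps. Multiplying \eqref{omega} by $a_j(t)$ and summing over $j$, we see that $g^h$ sums to at most $5$ over any $N\ell$ steps.

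Hence the terms of \eqref{omega} with $u\ge t+N\ell$ contribute $O(\La/(N\ell))$. The remaining terms contribute $O(1/(N\ell))$ if $j$ is mature at $t$. In any case they contribute at most $2\Gamma/n$ by \eqref{dilute}, where $\Gamma$ is the largest sum of $g^h$ over $\nu$ consecutive steps.

By (R1) and (R2), any $\nu$ steps create $O(bN\La^{-11/8})=O(N\La^{-1/8})$ copies in young agents. Therefore $\Gamma\lesssim\nu\La/(N\ell)+\La^{-1/8}\Gamma$. It follows that $\Gamma\lesssim b\La/\ell$ and $\omega_j(t)\lesssim b\La/(N\ell)$.

For the last claim, apply $N\ell$ consecutive matrices $\mathsf A_u$ to a vector $z$ with entries in $[0,1]$. Replacing $z$ by $1-z$, assume that $\bar z\ge1/2$. The steady agents keep the mean above $\frac14(\frac12-\frac1{10})=\frac1{10}$ throughout. Every agent is either reset or hears at least $\ell/4$ times, so its final entry is at least $\ell/(40L')$. The oscillation thus contracts by the factor $1-\ell/(40L')$. After $\Delta$ steps it is at most $N^{-10}$, and both $M_t^h$ and $M_t^{h'}$ are averages of the resulting entries.
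\end{proof}

\subsection{The upper bounds}

\begin{prop}\label{p:upper}
{\rm(a)} W.o.p., $s_v(t)\le m$ for all rival $v$ and all $t\le\min\{\vt,N^{9/5}\}$.

{\rm(b)} If $Z\le\sqrt N\La^{-2A}$, then w.o.p.\ $s_0(t)\le m_0:=\sqrt ZN^{-3/4}$ for all $t\le\La^{-C}T_*$.
\end{prop}

\begin{proof}
Fix a word $w$, with $m_w=m$ if $w$ is a rival word. In case (b) note that $Zm\le m_0\le N^{-1/2}\La^{-A}$. Fix a time $\tau>t_1$ in the stated range. We show that the following event is negligible:
\begin{equation}\label{event}
\tau\le\vt,\text{ and }\tau\text{ is the first time at which }s_w>m_w .
\end{equation}
Together with Proposition \ref{p:initial}, this proves (a). It also proves (b), since $s_0\le m_0$ implies $p\le2m_0L<p_1$, so that $\vt$ cannot occur first.

\step{1} \emph{A functional.}
For $t_1\le t\le\tau$ put $h(t)=\min\{t+\Delta,\tau\}$ and $M_t=M_t^{h(t)}$. Let $E_t$ be the event that
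\begin{itemize}
\item $\vt\ge t$ and $y_w(t_1)\le\La^{A_0}(1+Z_w)$;
\item $s_w(u)\le m_w$ for all $u<h(t)$;
\item the skeleton is regular up to $h(t)$.
\end{itemize}
These events decrease with $t$. Put
$$\lambda=\frac{\La^2}{m_w},\qquad f(x)=\frac1{1+e^{-\lambda(x-m_w/2)}},\qquad\Psi_t=\E[\one_{E_t}f(M_t)].$$
Then $0\le f'\le\lambda f$, $|f''|\le\lambda^2f$ and $\lambda\bar g\le1$.

On $E_{t_1}$ we have $M_{t_1}\le13\ell\bar g\,y_w(t_1)\le m_w/4$. So $\Psi_{t_1}$ is negligible.

On \eqref{event}, w.o.p.\ $E_\tau$ holds. Apply Lemma \ref{l:elem}(c), with $\mathcal Y$ the set of agents reset in the last $4N\ell$ steps and $\beta\lesssim\La^{-3/2}$. It shows that young agents contribute $o(m_w)$ to $s_w(\tau)$. So do stubborn agents. Hence $M_\tau\ge m_w/2$, and it suffices to prove that $\Psi_\tau$ is negligible.

\step{2} \emph{Exchanging one word.}
Suppose $v_t=w$, and take families up to $h(t)$. Put $\delta_t=1$ if step $t$ is a success or $\D_t$ is not quiet. Put $\delta_t=\sum_{v\in\B_t}s_v(t-1)$ if $\D_t$ is quiet, and $\delta_t=0$ at a failure with stubborn hearer. Let $H=f'(M_{t-1}^{h(t)})g_t^{h(t)}$, which vanishes in the last case. We claim that
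\begin{equation}\label{exchange}
\E\big[\one_{E_t}H\one_{v_t=w}(1-\delta_t)\big]\le\E\big[\one_{E_t}Hs_w(t-1)\big].
\end{equation}
Condition on $\F_{t-1}$ and on the driving variables after $t$. Fix a flexible $j$ that does not hold $w$. Let $\Phi(v)$ be the value of $\one_{E_t}H$ when step $t$ is a failure with hearer $j$ and word $v$.

Suppose that $\D_t$ is quiet in the trajectory with $v_t=w$, and let $v\notin\B_t$. By Lemma \ref{l:relabel}, the trajectory with $v_t=v$ has the same skeleton up to $h(t)$, and $s_w$ is no larger in it. Therefore $\Phi(v)\ge\Phi(w)$. Since $\B_t$ contains the inventory of $j$,
$$(1-\delta_t)\Phi(w)\le\sum_{v\text{ not held by }j}s_v(t-1)\Phi(v).$$
Multiplying by $s_w(t-1)/(N-1)$, summing over $j$ and using \eqref{prob} gives \eqref{exchange}.

Note that $s_w\le\bar x+Z_w/N$, and that $|M_{t-1}^{h(t)}-M_{t-1}|\le N^{-10}$ on $E_t$. So \eqref{incr}, Taylor's formula and \eqref{exchange} give
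$$\Psi_t-\Psi_{t-1}\le\E\big[\one_{E_t}f(M_{t-1})\Xi_t\big],$$
where
$$\Xi_t=C\lambda\bar g\Big(\one_{v_t=w}\delta_t+\frac{Z_w}N\Big)+C\lambda^2\bar g^2(\one_{v_t=w}+m_w)+N^{-8}.$$

\step{3} \emph{Summing over a block.}
Let $J=(t',t'']$ have at most $r=\lfloor N\ell/\La^6\rfloor$ steps. The following bounds hold w.o.p., for the steps $t\in J$ at which $E_t$ holds.

The word $w$ is uttered at most $2m_wr+2b$ times in $(t',t]$. By \eqref{incr}, $\lambda(M_{t-1}-M_{t'})\le1$, so that $f(M_{t-1})\le ef(M_{t'})$.

In $(t',h(t)]$ there are $\prec m_wN^{3/2}$ utterances of $w$. Since $k_w\le L'Nm_w$, there are $\prec m_w^2N^2$ successes with $w$. By Lemma \ref{l:depth}, $\prec m_w^2N^2$ of the families $\D_t$ with $v_t=w$ are not quiet, and their sizes add up to $\prec m_wN^{3/2}$.

A quiet family has $\delta_t\le|\D_t|L'm+s_0(t-1)$. By \eqref{conc} and Proposition \ref{p:regular}, $\sum\one_{v_t=w}s_0(t-1)\lesssim m_wN+b$. As $L'm\prec N^{-1/2}$ and $m_wN\ge1$, we obtain
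$$\sum_{t\in J}\one_{E_t}\one_{v_t=w}\delta_t\prec m_w^2N^2 .$$
Since $\lambda\bar g\prec1/(m_wN^{3/2})$, it follows that $\sum_J\one_{E_t}\Xi_t\le\zeta$ for a number
$$\zeta\prec m_w\sqrt N+\frac{Z_w}{Nm_w}.$$
Hence $\Psi_{t''}\le(1+e\zeta)\Psi_{t'}$, up to a negligible term.

There are $\prec\tau N^{-3/2}$ blocks. In case (a), $\zeta\prec N^{-1/2}$. In case (b), $\zeta\prec\sqrt ZN^{-1/4}$. In both cases the product of the factors $1+e\zeta$ is bounded, provided $C$ is large in (b). So $\Psi_\tau$ is negligible.
\end{proof}

\section{Growth of the word of the stubborn agents}

The argument above controls the effect of successes in size but not in sign. We now show that successes favor the word $0$ by more than they cost it.

\subsection{The gain from successes}
The two lemmas of this subsection hold for all $Z\ge1$. An agent is \emph{hit} when it is reset by a rival success. A window $J$ is \emph{calm} if, at each of its steps, each flexible agent is hit with conditional probability at most $1/(20|J|)$. The \emph{clock} of $J$ is $\sigma_J=N^{-1}\sum_{t\in J}s_0(t-1)$.

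\begin{lem}\label{l:hear0}
W.o.p., let $J=(t',u]$ be any calm window. Let $\mathcal C$ be the set of all flexible agents, or of the flexible holders of $0$ at time $t'$. Then at least $c|\mathcal C|\min\{1,\sigma_J\}-Cb$ members of $\mathcal C$ hear $0$ in $J$ and are not hit in $J$.
\end{lem}

\begin{proof}
We may assume that $|\mathcal C|\ge100b$. By \eqref{conc}, at most $|\mathcal C|/4$ members are hit. Let $H$ be the number of members that hear $0$ before being hit. If $H<|\mathcal C|/4$, then at every step at least $|\mathcal C|/2$ members have neither been hit nor heard $0$. Each hears $0$ with probability at least $s_0/(2N)$, because $y_0-x_j^0\ge y_0/2$. So $H\ge|\mathcal C|\sigma_J/8-2b$ in this case. Finally, at most $H/10+4b$ of these $H$ members are hit later in $J$.
\end{proof}

Let $\mathcal G(u)$ be the sum of $1/a_j(u)$ over the flexible agents whose last reset was a success with $0$.

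\begin{lem}\label{l:gain}
W.o.p.\ the following holds for all $u$ and $\xi>0$. If $(u-NB^2,u]$ is calm, $y_0\ge\xi$ on $[u-NB^2,u)$, and $Np(u)\ge B^2(\xi+Z)$, then
$$\mathcal G(u)\ge c\,\xi\,p(u)\log B-Cb/B .$$
\end{lem}

\begin{proof}
Let $r\in[B,B^2]$ be a power of two. Let $t'$ be the first time in $[u-Nr,u]$ at which $p\ge p(u)/2$, and put $J=(t',u]$. If $t'=u-Nr$, then $\sigma_J\ge\xi r/N$. Otherwise $J$ contains at least $Np(u)/2-1$ utterances of $0$, so $\sigma_J\ge p(u)/4\ge\xi r/(4N)$.

At time $t'$ there are at least $Np(u)/4$ flexible holders of $0$. By Lemma \ref{l:hear0}, at least $c\xi p(u)r-Cb$ of them hear $0$ and are not hit in $J$. These agents count in $\mathcal G(u)$ and have size at most $4r$. Divide by $r$ and sum over $r$, using $\sum_{r\ge a/4}1/r\le8/a$.
\end{proof}

\subsection{Inserting the word $0$}
For the rest of this section $Z\le\sqrt N\La^{A_1}$. Fix a time $u$, and take families up to $u$. The \emph{trace} $\varpi$ of a trajectory is its skeleton up to $u$, together with the set of steps at which $0$ is uttered. It determines $s_0$ and $p$ up to time $u$.

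Let $F$ be the sum of $1/a_j(u)$ over the copies of $0$ that were created at failures and are alive at $u$, where $j$ is the owner. Then
\begin{equation}\label{split}
y_0(u)=Z+\mathcal G(u)+F .
\end{equation}

Call a step $t\le u$ \emph{open} if no inventory is empty at time $t-1$, step $t$ is a failure with flexible hearer $j$, and $j$ is not reset in $(t,u]$ and does not hold $0$ at time $u$. For an open step, let $\varpi^t$ be the trace in which step $t$ is declared an utterance of $0$. Writing $a=a_j(r-1)$ and $y=y_0(r-1)$, put
$$R_t=\prod_{\substack{t<r\le u\\ v_r\ne0}}\Big(1-\frac1{a(N-1-y)}\Big)\prod_{\substack{t<r\le u\\ \text{failure with }0}}\Big(1+\frac1{ay}\Big),$$
with $R_t=0$ if $s_0$ exceeds $1/2$ before time $u$.

Let $\kappa_t$ be the number of children, up to time $u$, of the copy created at $t$. Put $\delta'_t=\min\{1,2\kappa_t|\B_t|m\}$ if $\D_t$ is quiet and $u<\vt$. Put $\delta'_t=1$ otherwise.

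\begin{lem}\label{l:insert}
For every function $\Phi\ge0$ of the trace,
$$\E[\Phi(\varpi)F]\ge\E\Big[\sum_{t\text{ open}}\frac{s_0(t-1)R_t(1-\delta'_t)}{a_{j_t}(u)}\,\Phi(\varpi^t)\Big].$$
\end{lem}

\begin{proof}
Condition on $\F_{t-1}$, with no empty inventory, and fix a flexible $j$ that does not hold $0$. Let $\E^v$ refer to the continuation in which step $t$ is a failure with hearer $j$ and word $v$.

We also use an auxiliary continuation $\E^*$, in which $j$ stores a blank symbol $*$ at step $t$. Whenever the blank is selected for utterance, the hearer is kept and the speaker and copy are drawn again, conditionally on the copy carrying a rival word. (If there is no such copy, the rule is immaterial, since then $R_t=0$.) In its trace, step $t$ counts as a rival failure. Put
$$\Theta=\one_{t\text{ open}}R_t\Phi(\varpi^t)/a_j(u).$$

\emph{From a rival word to the blank.} Run $\E^v$ and $\E^*$ with the same driving variables, and condition on these. Suppose that $\D_t$ is quiet and $u<\vt$ in the first process. Call a new draw good if it selects a copy whose word in the first process is not in $\B_t$.

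As long as the draws that create children are good, Lemma \ref{l:relabel} applies. The root is relabelled $*$, and each child passes the word drawn for it to its descendants. So the two traces coincide. In a new draw, the eligible copies have total weight $\sum1/a_i\ge N/2$, and the bad ones have total weight at most $|\B_t|Nm$. All $\kappa_t$ draws are therefore good with probability at least $1-\delta'_t$. This gives
\begin{equation}\label{blank}
\E^*[\Theta]\ge\E^v[\Theta(1-\delta'_t)].
\end{equation}

\emph{From the blank to $0$.} Record for each later step the hearer, the word and, at a success, the speaker. Along a record for which $t$ is open, the inventories under $\E^0$ and $\E^*$ differ only in the label of the copy created at $t$. We compare the probabilities of one step $r$, with $a$ and $y$ computed under $\E^*$.

If the hearer is $j$, or the step is a success with $0$, they are equal. For a failure with $0$, their ratio is $(y+1/a)/y$. For a rival word and a hearer $j'\ne j$, the weight $1/a$ of the blank is shared proportionally among the rival copies. The ratio is then $1-1/(a(N-1-y'))$, where $y'=y-x^0_{j'}\le y$.

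The ratio for the whole record is thus at least $R_t$, and
$$\E^0\big[\Phi(\varpi)\one_{j\text{ not reset in }(t,u]}/a_j(u)\big]\ge\E^*[\Theta].$$
Now average \eqref{blank} over the rival words $v$ not held by $j$, with the weights $s_v(t-1)$, whose sum is at most $1$. Multiply by $s_0(t-1)/(N-1)$, use \eqref{prob}, and sum over $j$ and $t$.
\end{proof}

\subsection{A minimum principle}

\begin{prop}\label{p:growth}
W.o.p., $\vt_1\prec T_*$.
\end{prop}

\begin{proof}
Put $\ell'=\lfloor1/(60mL')\rfloor$ and $\Delta_0=4NL'$. Up to time $\vt$, w.o.p.\ each flexible agent is hit with conditional probability at most $3mL'/N$ per step. So windows of at most $N\ell'$ steps are calm.

Say that \emph{level $\xi$ holds} at time $t$ if $y_0(t)\ge\xi(1+4p(t))$. With a small absolute constant $c_0$, define
$$\xi_0=Z/2,\qquad\xi_{k+1}=\xi_k+Z/4+c_0\xi_k^2\ell'/N .$$
We prove that w.o.p.\ the following holds for all $k\le N$ and all $u$ with $t_1+\Delta_0\le u<\min\{\vt_1,N^{9/5}\}$:
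\begin{equation}\label{claim}
\begin{gathered}
\text{if level $\xi=\xi_k$ holds on $[u-\Delta_0,u)$,}\\
\text{then $\xi\le N/\ell'$ and level $\xi_{k+1}$ holds at $u$.}
\end{gathered}
\end{equation}

This implies the proposition. Level $\xi_0$ holds at all times before $\vt_1$. By induction, level $\xi_k$ holds from time $t_1+k\Delta_0$ until $\min\{\vt_1,N^{9/5}\}$. Since $\xi_{k+1}-\xi_k\gtrsim\xi_k(Z\ell'/N)^{1/2}$, the sequence exceeds $N/\ell'$ after $\prec1+N^{1/4}Z^{-1/2}$ terms. Thus $\vt_1\prec N^{3/2}(1+N^{1/4}Z^{-1/2})\prec T_*$.

\step{1} \emph{The gain.}
Under the hypothesis of \eqref{claim}, $u<\vt$ w.o.p.\ by Proposition \ref{p:upper}(a). Apply Lemma \ref{l:hear0} to all flexible agents and the last $N\ell'$ steps. As $p(u)\le p_1$, we get $\xi\le N/\ell'$ and
\begin{equation}\label{plower}
p(u)\ge c_0\xi\ell'/N .
\end{equation}
Lemma \ref{l:gain} then gives
\begin{equation}\label{gain}
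\mathcal G(u)\ge c\,\xi\,p(u)\log B-o(1).
\end{equation}

\step{2} \emph{The open steps.}
Fix $u$ and $\xi\le N/\ell'$. We measure the failure of the hypothesis by
$$V=\max\Big\{0,\ \max_{t\le u}(p(t)-p_1),\ \max_{u-\Delta_0\le t<u}\Big(1+4p(t)-\frac{y_0(t)}\xi\Big)\Big\}.$$
In this step we assume that $V\le N^{-0.39}$, and all estimates hold w.o.p. In particular $u<\vt$.

Let $\mathcal N$ be the set of the $N(1-p(u))$ agents that do not hold $0$ at time $u$. Write $a_j=a_j(u)$. By regularity, each $j\in\mathcal N$ was last reset in $(u-\Delta_0,u]$, and this was a hit. The $a_j-1$ later steps with hearer $j$ are open. Call their set $O_j$.

If $a_j\le\alpha\le L'$, the last reset of $j$ lies within the last $\max\{\nu,4N\alpha\}$ steps. These steps contain $\prec\alpha\sqrt N$ rival successes and create $\prec\alpha N$ copies. By Lemma \ref{l:depth}, $\prec\alpha\sqrt N$ of the rival families started in them are not quiet, and the sizes of these rival families add up to $\prec\alpha N$. Moreover $\kappa_t\lesssim b$ by \eqref{conc} and \eqref{dilute}, so a quiet family has $\delta'_t\prec|\D_t|N^{-1/2}$. Summing over dyadic values of $\alpha$, we obtain
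\begin{equation}\label{sums}
\sum_{j\in\mathcal N}\frac1{a_j}\prec\sqrt N,\qquad\sum_{j\in\mathcal N}\frac1{a_j}\sum_{t\in O_j}\delta'_t\prec\sqrt N .
\end{equation}

Next we estimate $R_t$ for $t\in O_j$. In the notation of its definition, put
$$X_r^+=\frac{\one_{\text{failure with }0}}{ay},\qquad X_r^-=\frac{\one_{v_r\ne0}}{a(N-1-y)}.$$
By \eqref{prob}, the conditional mean of $X_r^+$ lies between $(1-p(r-1))/(aN)$ and $2/(aN)$. That of $X_r^-$ is $(1+O(1/N))/(aN)$. Also $\sum_r1/(aN)\lesssim b$ by \eqref{dilute}.

Since $y\ge\xi/2$, both variables are at most $d=C/(\xi a_j(t))$. If $d\le1$, apply \eqref{conc} to $X^\pm/d$ with $\eta=\sqrt d$, stopping these sequences when $j$ is reset or $y$ leaves $[\xi/2,N/2]$. Using $\log R_t\ge\sum(X^+-X^-)-\sum\big((X^+)^2+(X^-)^2\big)$ and $R_t\ge1+\log R_t$, we get
\begin{equation}\label{Rt}
R_t\ge1-\sum_{t<r\le u}\frac{p(r-1)}{Na_j(r-1)}-\frac{Cb}{\sqrt{\xi a_j(t)}} .
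\end{equation}
If $d>1$, this bound is trivial.

The middle term is the cost of successes, and the factor $1+4p$ in the definition of a level pays for it. Indeed, fewer than $a_j(r-1)$ elements of $O_j$ precede $r$. Summing over the steps $r$ after the last reset of $j$, and using \eqref{conc},
\begin{equation}\label{pay}
\sum_{t\in O_j}\sum_{t<r\le u}\frac{p(r-1)}{Na_j(r-1)}\le\sum_r\frac{p(r-1)}N\le2\sum_{t\in O_j}p(t-1)+4b .
\end{equation}

\step{3} \emph{A lower tail bound for $F$.}
Put $F'=F+\xi p(u)$ and
$$\lambda=N^{1/4}\xi^{-1/2},\qquad\rho=\La^{C}\big(N^{-0.39}+\xi^{-1/2}N^{-1/4}\big),\qquad\mu=\xi(1-\rho),$$
with $C$ large. We apply Lemma \ref{l:insert} to
$$\Phi=e^{-N^{0.4}V}f(F'),\qquad f(x)=\frac1{1+e^{\lambda(x-\mu)+\La^2}} .$$
Passing from $\varpi$ to $\varpi^t$, with $t\in O_j$, increases $V$ by at most $4/N$ and increases $F'$ by $1/a_j+\xi/N$. Hence
$$\Phi(\varpi^t)\ge\Phi(\varpi)\big(1-N^{-1/2}-\lambda/a_j-\lambda\xi/N\big)_+ .$$

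Suppose that $V\le N^{-0.39}$. Then $s_0(t-1)\ge(\xi/N)(1+4p(t-1))(1-V)$. For $x\in[0,1]$ and $z_i\ge0$ we have $(1+x)\prod(1-z_i)_+\ge1+x-2\sum z_i$. Combining this with \eqref{Rt} and \eqref{pay}, the steps of $O_j$ contribute to the sum in Lemma \ref{l:insert} at least
$$\frac\xi N\Phi(\varpi)\Big[1-C\Big(N^{-0.39}+\frac{b+\lambda}{a_j}+\frac{\lambda\xi}N+\frac b{\sqrt{\xi a_j}}+\frac1{a_j}\sum_{t\in O_j}\delta'_t\Big)\Big].$$
Sum over $j\in\mathcal N$, using \eqref{sums}, the Cauchy--Schwarz inequality and $\xi/N\prec N^{-1/2}$. The total is at least $\xi(1-p(u)-\rho)\Phi(\varpi)$, w.o.p.

If $V>N^{-0.39}$, then $\Phi$ is negligible. Altogether, $\E[\Phi\,(F'-\mu)]\ge0$ up to a negligible term.

Where $F'\ge\mu$, we have $\Phi\le e^{-\La^2}$ and $F'-\mu\le2N$. Where $V=0$ and $F'\le\mu-\La^2/\lambda$, we have $\Phi\,(F'-\mu)\le-\La^2/(2\lambda)$. So the latter event is negligible. Under the hypothesis of \eqref{claim} we have $V=0$, and therefore w.o.p.
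\begin{equation}\label{Flower}
F\ge\xi(1-p(u))-\La^C\big(\xi N^{-0.39}+\xi^{1/2}N^{-1/4}\big).
\end{equation}

\step{4} \emph{Conclusion.}
By \eqref{plower}, $Z+\xi p(u)\ge1+c_0\xi^2\ell'/N$. Up to a constant, this is at least $\xi(\ell'/N)^{1/2}$ and at least $\xi^{1/2}(\ell'/N)^{1/4}$. Since $N/\ell'\prec\sqrt N$, the error term in \eqref{Flower} is $o(Z+\xi p(u))$. As $\log B\to\infty$, \eqref{split}, \eqref{gain} and \eqref{Flower} give
$$y_0(u)\ge Z/2+\xi(1+10p(u))\ge\big(\xi+Z/4+\xi p(u)\big)(1+4p(u)).$$
By \eqref{plower}, level $\xi_{k+1}$ holds at $u$. This proves \eqref{claim}.
\end{proof}

\section{The final stage and the proof of Theorem \ref{main}}

\begin{prop}\label{p:final}
Let $1\le Z\le N^{1-\eps}$. W.o.p., $T\le\vt_1+2NB^3$.
\end{prop}

\begin{proof}
By Propositions \ref{p:initial}, \ref{p:regular}, \ref{p:upper}(a) and \ref{p:growth}, w.o.p.\ $\vt_1\prec T_*$. At that time all sizes are positive and $\prec\sqrt N$, and $y_v\prec1$ for all rival $v$. Let $J$ be the window that starts at $\vt_1$ and ends when its clock reaches $4000$, or after $NB^3$ steps if that comes first. During $J$ all sizes are at most $N^{0.51}$.

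\step{1} \emph{Rival words remain rare.}
Suppose that all rival words have $y_v\le N^{0.01}$ during an initial part of $J$. Then $k_v\le N^{0.52}$. A step is a rival success with conditional probability at most $N^{-0.47}$, and it hits a given agent with conditional probability at most $N^{-1.4}$. There are at most $N^{0.6}$ rival successes. There are $O(N)$ utterances of $0$, since the clock is bounded.

By Lemma \ref{l:elem}(a), this part of $J$ has $Q\lesssim\log B=o(\La)$. Lemma \ref{l:elem}(b) then gives $y_v\le N^{o(1)}$. So the supposition persists throughout $J$. In particular $p\ge p_1/2$ and $y_0\ge N^{0.4}$ during $J$.

\step{2} \emph{The clock reaches $4000$.}
Let $1\le\xi\le Np_1/(4B^2)$. Suppose that $y_0\ge\xi$ during $NB^2$ consecutive steps of $J$. Since $p_1\log B\to\infty$, Lemma \ref{l:gain} gives $y_0\ge\mathcal G\ge2\xi$ at the next step. So the lower bound for $y_0$ persists, and it doubles every $NB^2$ steps. After $2\La NB^2$ steps, $s_0\ge p_1/(4B^2)$. The clock therefore reaches $4000$ in fewer than $NB^3$ steps.

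\step{3} \emph{A Lyapunov function.}
For a flexible holder of $0$ with $k$ rival words, put $d_j=\sum_{i=1}^{\min\{k,4\}}1/i$. For any other flexible agent put $d_j=5$. Let
$$D=\frac1N\sum_jd_j=D_0+5(1-p),$$
where $D_0$ is the contribution of the holders. Since $k/(k+1)\le d_j/2$ for holders, we have $1-s_0\le D_0/2+(1-p)$.

Hearing $0$ sets $d_j=0$ for a holder, and lowers $d_j$ by more than $2.9$ for any other flexible agent. A rival failure raises $d_j$ by at most $x_j^0$ for the hearer. A rival success raises $ND$ by at most $10$. No other event raises $D$.

Let $\varrho$ be the conditional probability of a rival success. Whenever $y_0\ge N^{0.4}$, the mean increment of $ND$ is thus at most
\begin{equation}\label{drift}
-(1-o(1))s_0\big(D_0+2.9(1-p)\big)+(1+o(1))s_0(1-s_0)+10\varrho\le-\frac{s_0D}3+10\varrho .
\end{equation}
The increments of $D$ are $O(1/N)$. By Azuma's inequality, its martingale part is w.o.p.\ $o(1)$ over any $NB^3$ steps. As $0\le D\le5$, summing \eqref{drift} over $J$ gives $N^{-1}\sum_Js_0D\le16$. Hence $D\le1/250$ at some time in $J$.

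Both $1-s_0$ and the fraction of agents holding a rival word are at most $D$. So $\varrho\le2D^2$. As long as $D\le1/100$, \eqref{drift} therefore shows that the mean increment of $D$ is at most $-D/(10N)$. By Azuma's inequality, w.o.p.\ $D$ stays below $1/100$ during the next $N\La^2$ steps. On that event its expectation at the end is at most $e^{-\La^2/10}$. Finally, $D<1/N$ means that all inventories equal $\{0\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We have $\vt_1\prec T_*$ by Propositions \ref{p:initial}(b) and \ref{p:growth}. Also $NB^3=N^{1+o(1)}$ and $T_*\ge N^{1+\min\{\eps,1/2\}}$. So Proposition \ref{p:final} gives the upper bound and the bound on $T-\vt_1$. The statement on rival words follows from Propositions \ref{p:initial} and \ref{p:upper}(a).

At consensus $s_0=1$. If $Z\le\sqrt N\La^{-2A}$, the lower bound therefore follows from Proposition \ref{p:upper}(b). Otherwise $T_*\prec t_*$, and $T>t_*$ by Proposition \ref{p:initial}(a).
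\end{proof}

\appendix

\section{The initial stage. Proof of Proposition \ref{p:initial}}

(a) Suppose that before time $t$ there have been at most $N\La^{-4}$ successes, and that $k_w\le N\La^{-4}$. We first show that $\bar y(t):=\max_{u\le t}y_w(u)\prec1+Z_w$. The exponent in this bound defines $A_0$.

For $t\le2N\La^4$ the bound follows from Lemma \ref{l:elem}(a,b). Now let $N\La^4\le u\le t$, and use \eqref{conc} with $\eta=1/\La$. Every flexible agent that has never been reset has size at least $(1-2/\La)u/N$. The number of copies of $w$ in such agents is at most $(1+1/\La)\sum_{r<u}s_w(r)+b\La+2$. The other flexible agents contribute at most $\bar y(u)/\La+Cb$ to $y_w(u)$, by Lemma \ref{l:elem}(c) with $\mathcal Y$ the set of agents reset so far. Hence
$$y_w(u)\le\Big(1+\frac5\La\Big)\frac1u\sum_{r<u}y_w(r)+\frac{\bar y(u)}\La+C(b+Z_w).$$
For $u\in(t/2,t]$, the average is at most $(\bar y(t/2)+\bar y(t))/2$. So for $t\ge2N\La^4$,
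$$\bar y(t)\le(1+C/\La)\,\bar y(t/2)+C(b+Z_w).$$
Iterating $O(\La)$ times proves the bound.

It remains to see that the suppositions persist up to $t_*$. Sizes are at most $4t_*/N$. So the bound on $y_w$ gives $k_w\lesssim\La^{A_0}(1+Z_w)t_*/N\lesssim N\La^{-5}$. A step is a success with conditional probability at most $2(s_0+\max_{v\ne0}k_v/N)$. The number of successes is therefore $\lesssim t_*\La^{A_0}(Z/N+t_*/N^2)+b\lesssim N\La^{-5}$.

(b) Let $A_2>A_0$ be a constant fixed below, and put $A_1=A_2+2$. Let $t_*\le t\le\min\{\vt_1,N^2/Z\}$. Suppose that $y_v\le\La^{A_2}$ for all rival $v$ before time $t$. Sizes are at most $4N/Z$, so $k_v\le4\La^{A_2}N/Z$. Hence there are $\lesssim\La^{A_2}N^2/Z^2+b\le N\La^{-3}$ rival successes. By Lemma \ref{l:elem}(d), there are $O(N\La^{-3/2})$ successes in all, and $\sum_{u<t}s_0(u)\lesssim p_1N$.

In $Q_{(t_*,t]}$, agents that have not yet been reset contribute $O(\log(t/t_*)+1)=O(\log\La)$. By \eqref{dilute}, each reset contributes $O(b/N)$. Also $N^{-2}\sum_uk_v(u)\le1$. Lemma \ref{l:elem}(b) now gives $y_v\le\La^C$ up to time $t$, with $C$ independent of $A_2$. Taking $A_2>C$, the supposition persists.

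Finally, $s_0\ge Z/N$, so $\sum_{u<t}s_0(u)\lesssim p_1N$ excludes $t=N^2/Z$. \qed

\section{The sizes of the inventories. Proof of Proposition \ref{p:regular}}

\step{1} \emph{Few agents have size greater than $L$.}
Fix a time and a set $S$ of $\sigma=\lceil\sqrt N\rceil$ flexible agents. Suppose that all of them have size greater than $L$ at that time. By \eqref{hear}, none of them was reset in the preceding $\lfloor NL/4\rfloor$ steps, and in these steps they were hearers at least $\sigma L/17$ times in total.

Consider a step of this window with hearer in $S$, before any member of $S$ has been reset. Reveal the speaker and the word first. If that word has already been heard $h$ times by members of $S$ in the window, the step is a success with conditional probability at least $(h-1)_+/\sigma$.

Let $h_v$ be the total number of times that $S$ hears $v$. There are at most $N$ words, so these conditional probabilities add up to at least
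$$\sum_v\frac{(h_v-2)_+^2}{2\sigma}\ge\frac{(\sigma L/17-2N)^2}{2\sigma N}\ge c\sigma\La^2 .$$
The probability that this happens with no success is at most $e^{-c\sigma\La^2}$. A union bound over the at most $N^\sigma$ sets and over all times shows that, w.o.p., at most $\sqrt N$ agents have size greater than $L$ at any one time. Hence $k_w\le Ly_w+\sqrt N$.

\step{2} \emph{Successes.}
Before time $\vt$, rival words have $k_v\le2NmL$. By \eqref{prob}, a rival success has conditional probability at most $3mL$. Thus $4N\ell$ steps contain $O(N\La^{-2})$ rival successes, and Lemma \ref{l:elem}(d) applies.

An agent that is young at a time $t\ge t_1$ has been reset in the last $4N\ell$ steps. This proves (R2). The bounds \eqref{hear} give (R1), and show that all sizes lie in $[1,13\ell]$ at time $t_1$.

\step{3} \emph{All sizes are at most $L'$.}
We consider times in $[t_1,\vt]$. Call a word \emph{sturdy} at time $t$ if it has at least $\ell/4$ flexible holders with size in $[\ell,L]$. Stubborn agents, young agents and agents of size greater than $L$ make up a fraction $o(1)$ of the population. So the words that are not sturdy have total frequency at most $o(1)+N(\ell/4)/(N\ell)\le1/3$.

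An agent of size in $[\ell,2L]$ is reset at a given step with conditional probability at most $(4mL+s_0+p/\ell)/(N-1)$. By Step 2, the sum of this bound over $N\ell$ steps is $O(p_1)$. Hence, w.o.p., a word that is sturdy at time $t$ keeps at least $\ell/8$ holders of size at most $2L$ during the next $N\ell$ steps.

At each step a given flexible agent $j$ hears a sturdy word with conditional probability at least $1/(2N)$. Suppose that $j$ has not been reset in the last $N\ell$ steps. Then it holds at least $\ell/8$ distinct words that were sturdy when it heard them. Each of these still has at least $\ell/9$ other holders of size at most $2L$. So $j$ is reset at the next step with conditional probability at least $\ell^2/(144N^2L)$.

By \eqref{conc}, no agent goes more than $N\ell+CbN^2L/\ell^2$ steps without a reset. By \eqref{hear}, all sizes are therefore at most $L'$. \qed

\begin{thebibliography}{99}

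\bibitem{BFLCS} A. Baronchelli, M. Felici, V. Loreto, E. Caglioti \& L. Steels, {\it Sharp transition towards shared vocabularies in multi-agent systems}, J. Stat. Mech. (2006), P06014.

\bibitem{BLS} A. Baronchelli, V. Loreto \& L. Steels, {\it In-depth analysis of the Naming Game dynamics: the homogeneous mixing case}, Int. J. Mod. Phys. C {\bf 19} (2008), 785--812.

\bibitem{CFL} C. Castellano, S. Fortunato \& V. Loreto, {\it Statistical physics of social dynamics}, Rev. Mod. Phys. {\bf 81} (2009), 591--646.

\bibitem{Ch} S. Chatterjee, {\it Stein's method for concentration inequalities}, Probab. Theory Relat. Fields {\bf 138} (2007), 305--321.

\bibitem{Fo} E. Foxall, {\it The naming game on the complete graph}, Electron. J. Probab. {\bf 23} (2018), 1--42.

\bibitem{Mo} M. Mobilia, {\it Does a single zealot affect an infinite group of voters?}, Phys. Rev. Lett. {\bf 91} (2003), 028701.

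\bibitem{PT} L. Pareschi \& G. Toscani, {\it Interacting Multiagent Systems: Kinetic Equations and Monte Carlo Methods}, Oxford University Press (2014).

\bibitem{PPSS} M. P\'erez-Llanos, J. P. Pinasco, N. Saintier \& A. Silva, {\it Opinion formation models with heterogeneous persuasion and zealotry}, arXiv:1803.10114 (2018).

\bibitem{PSL} W. Pickering, B. K. Szymanski \& C. Lim, {\it Analysis of the high dimensional naming game with committed minorities}, arXiv:1512.03390 (2015).

\bibitem{To} B. Touri, {\it Product of Random Stochastic Matrices and Distributed Averaging}, Springer (2012).

\bibitem{WVC} A. Waagen, G. Verma, K. Chan, A. Swami \& R. D'Souza, {\it Effect of zealotry in high-dimensional opinion dynamics models}, Phys. Rev. E {\bf 91} (2015), 022811.

\bibitem{Wo} N. C. Wormald, {\it Models of random regular graphs}, in Surveys in Combinatorics 1999, Cambridge University Press, 239--298.

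\bibitem{Xie} J. Xie, S. Sreenivasan, G. Korniss, W. Zhang, C. Lim \& B. K. Szymanski, {\it Social consensus through the influence of committed minorities}, Phys. Rev. E {\bf 84} (2011), 011130.

\end{thebibliography}
\end{document}
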